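# Pontryagin classes, Toda potentials and flag manifolds $G/B$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a connected semi-simple complex Lie group and $B$ a Borel subgroup. Kim [11] presented the small quantum cohomology of $G/B$ by the integrals of the Langlands-dual Toda lattice. His proof computes one relation geometrically and obtains the others from integrability. That relation is

$$(1)\qquad \sum_{i,j}(\alpha_i^\vee,\alpha_j^\vee)\,\lambda_i\circ\lambda_j=\sum_i(\alpha_i^\vee,\alpha_i^\vee)\,q_i ,$$

where the $\lambda_i$ are the divisor classes of the fundamental weights.

Both ingredients of (1) can be described without mentioning $G$. With a suitable normalization of $(\,,\,)$, the left side at $q=0$ is the first Pontryagin class $\sum_{\alpha>0}\alpha^2$. So the classical part of (1) says that $p_1(G/B)=0$. After rescaling the $q_i$, the right side is the *potential*

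$$U_X=\sum_{c_1(X)\cdot\beta=2}\langle \mathrm{pt}\rangle_{0,1,\beta}\;q^\beta$$

of $X=G/B$. For any Fano manifold $X$, this potential counts the rational curves of anticanonical degree two through a general point.

In this paper we study the converse question: does the vanishing of Pontryagin classes force a root system to appear? Our first answer is a topological characterization of flag manifolds among Kähler–Einstein Fano manifolds. Its hypotheses involve no model space, no group action, and no condition on the cohomology ring beyond the vanishing of its odd part.

THEOREM I. *A Fano manifold $X$ is isomorphic to a flag manifold $G/B$ if and only if the following three conditions hold:*

a) *the rational Pontryagin classes of $X$ vanish;*

b) *the odd Betti numbers of $X$ vanish;*

c) *$X$ has a Kähler–Einstein metric.*

*Condition* c) *may be replaced by the weaker condition that $\mathrm{Aut}^0(X)$ is reductive.*

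Conditions a) and b) produce many vector fields. The next theorem shows that only flag manifolds can carry so many.

THEOREM II. *Let $M$ be a closed connected symplectic manifold with $p_1(M)=0$ in $H^4(M,\mathbb R)$. Let a compact connected Lie group $K$ act on $M$ in a hamiltonian way with finite kernel. After passing to a finite cover of $K$, there are splittings*

$$K=K_0\times K',\qquad M=(K_0/T)\times F,\qquad \dim K'\le \dim F .$$

*Here $K_0$ is semi-simple with maximal torus $T$, and $K_0$ and $K'$ act on the respective factors. In particular*

$$(2)\qquad \dim K\le \dim M+b_2(M),$$

*and equality holds if and only if $F$ is a point. If $M$ is Kähler and the action is holomorphic, the splitting is holomorphic and its first factor is the flag manifold of $(K_0)_{\mathbb C}$.*

Dimensions in Theorem II are real.

Our second answer uses both sides of (1) and needs no metric. Recall that $\mathrm{ch}_2(X)=p_1(X)/2$. This class is called *nef* if its degree on every surface in $X$ is nonnegative. By a *rational curve with trivial normal bundle* we mean a nonconstant map $f:\mathbb P^1\to X$ with $f^*T_X\cong\mathcal O(2)\oplus\mathcal O^{\dim X-1}$.

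THEOREM III. *Let $X$ be a simply connected smooth complex projective variety with $\mathrm{ch}_2(X)$ nef, for instance with $p_1(X)=0$. There are a semi-simple group $G$ of rank $l\ge 0$ and a smooth morphism $X\to Y$ with all fibers isomorphic to $G/B$, with the following property. The rational curves with trivial normal bundle in $X$ are exactly the fibers of the $l$ projections $G/B\to G/P_{\alpha_i}$ inside the fibers of $X\to Y$. Consequently:*

1) *If the classes of these curves span $N_1(X)$, then $X\cong G/B$.*

2) *If $X$ is Fano, then $U_X=q_1+\dots+q_l$ is the potential of the Toda lattice of $G^\vee$.*

Thus a Fano manifold with $p_1=0$ is a flag manifold as soon as the exponents of its potential span $H_2(X,\mathbb R)$. Its whole quantum $\mathcal D$-module is then given by [11].

*Remark.* 0. Occhetta, Solá Conde, Watanabe and Wiśniewski [14] characterized $G/B$ as the Fano manifolds whose elementary contractions are smooth $\mathbb P^1$-fibrations. We use the version of their theorem proved in [15] for Theorem III. Theorems I and II do not depend on it.

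1. Weber and Wiśniewski [17] deduced that $G/B$ is rigid under Fano deformations. Watanabe [16] proved that a Fano manifold homotopy equivalent to $G/B$ is isomorphic to it, and gave a numerical characterization by a quadratic intersection relation. These results need no metric, but they start from a flag manifold or from such a relation. Here neither is given; a priori $X$ could even have $b_2=1$. Jiang and Li [10] have announced that convex rationally connected varieties are homogeneous. We assume no convexity.

2. Hauschild [7] bounded the symmetry of spaces whose cohomology is generated in degree two and has a definite quadratic relation. The use of $p_1=0$ to restrict orbit types goes back to W.-C. and W.-Y. Hsiang [8]. Lemma 3 below adapts the trace form criterion of Andreev, Vinberg and Elashvili [1]. The link between $\mathrm{ch}_2$ and families of rational curves is due to de Jong and Starr [5].

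3. We expect that *every stably parallelizable Fano manifold is a flag manifold $G/B$.* We do not prove this. In Section 6 we show that a counterexample of least dimension would have Picard number one or a small contraction.

*Structure of the paper.* Section 2 attaches a level to a hamiltonian action and proves Theorem II. Section 3 deduces Theorem I. Section 4 proves Theorem III. Section 5 gives examples concerning the hypotheses, and Section 6 treats stably parallelizable Fano manifolds.

## 2. Hamiltonian actions

Let $M$ and $K$ be as in Theorem II. Passing to a finite cover, we may write

$$K=K_1\times\dots\times K_r\times Z,$$

where the $K_j$ are simple and simply connected and $Z$ is a torus. Put $K^{ss}=\prod K_j$.

If $\xi\in\mathfrak k$ acts on a euclidean space $V$ by a skew-symmetric operator, set

$$Q_V(\xi)=-\tfrac12\,\mathrm{tr}_V(\xi^2).$$

This is the sum of the squares of the rotation speeds. It is additive in $V$, nonnegative, and zero only if $\xi$ acts trivially. Let $C_j=Q_{\mathfrak k_j}$, a positive definite invariant form on $\mathfrak k_j$.

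LEMMA 1. *There are unique real numbers $\kappa_1,\dots,\kappa_r$ such that*

$$(3)\qquad Q_{T_xM}(\xi)=\sum_j\kappa_j\,C_j(\xi_j)$$

*for every $\xi=(\xi_j)\in\mathfrak k^{ss}$ and every zero $x$ of the vector field $\xi$.*

*Proof.* Consider the fibration $M\to M\times_{K^{ss}}EK^{ss}\to BK^{ss}$. Its base is 3-connected. By the Leray spectral sequence,

$$H^4(BK^{ss},\mathbb R)\to H^4_{K^{ss}}(M,\mathbb R)\to H^4(M,\mathbb R)$$

is exact. So the equivariant first Pontryagin class of $M$ comes from $H^4(BK^{ss},\mathbb R)$. This is the space of invariant quadratic forms on $\mathfrak k^{ss}$, and it has the basis $\{C_j\}$.

Restrict the class to the point $x$ and to the torus generated by $\xi$. It becomes the Pontryagin class of the representation $T_xM$, that is, the form $Q_{T_xM}$. This gives (3). The numbers $\kappa_j$ are unique because every hamiltonian vector field on $M$ has a zero. □

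We call $\kappa_j$ the *level* of $K_j$. The action of $K_j$ on its own flag manifold has level 1.

LEMMA 2. *We have $\kappa_j\ge1$. If $\kappa_j=1$, then $M=(K_j/T_j)\times F$ as a symplectic manifold, where $T_j$ is a maximal torus of $K_j$. The group $K_j$ acts only on the first factor, and the other factors of $K$ act only on $F$. In the Kähler case the splitting is holomorphic and the first factor is the flag manifold of $(K_j)_{\mathbb C}$.*

*Proof.* Identify $\mathfrak k_j$ with its dual by $C_j$, and let $\mu:M\to\mathfrak k_j$ be the equivariant moment map. It is not identically zero, since $K_j$ acts nontrivially. Choose $\xi\in\mu(M)$ of maximal length.

We have $\langle\mu,\xi\rangle\le|\xi|^2$, with equality exactly on $F=\mu^{-1}(\xi)$. Hence $F$ is the maximum set of the hamiltonian of $\xi$. It is therefore a connected symplectic submanifold, and a component of the zero set of $\xi$ ([2]). For $y\in F$ write

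$$T_yM=T_yF\oplus N_y,$$

where $\xi$ acts by zero on $T_yF$ and invertibly on $N_y$.

Let $L\subset K_j$ be the centralizer of $\xi$, which is connected, and let $\mathfrak m=\mathfrak l^\perp\subset\mathfrak k_j$. The map $\eta\mapsto\eta\cdot y$ from $\mathfrak m$ to $T_yM$ commutes with $\xi$. It is injective because $d\mu(\eta\cdot y)=[\eta,\xi]$. Its image lies in $N_y$ because $\xi$ is invertible on $\mathfrak m$. By (3),

$$\kappa_jC_j(\xi)=Q_{N_y}(\xi)\ \ge\ Q_{\mathfrak m}(\xi)=C_j(\xi).$$

So $\kappa_j\ge 1$.

Suppose now that $\kappa_j=1$. Then $N_y=\mathfrak m\cdot y$ for every $y\in F$, so the action map $K_j\times F\to M$ is a submersion. Its image is open and closed, hence all of $M$. Thus $\mu(M)$ is the adjoint orbit of $\xi$.

For $y\in F$ it follows that the image of $d\mu_y$ is $\mathfrak m$. Therefore $y$ is a critical point of $\langle\mu,\zeta\rangle$ for every $\zeta\in\mathfrak l$, and $L$ acts trivially on $F$. We obtain a diffeomorphism

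$$(K_j/L)\times F\to M,\qquad (kL,y)\mapsto ky,$$

under which $\mu$ is the first projection. The orbits of $K_j$ are symplectically orthogonal to the level sets of $\mu$, so this is a symplectic product. The other factors of $K$ commute with $K_j$ and preserve $\mu$, so they act only on $F$.

Apply (3) to $\zeta\in\mathfrak l$ at a point of $F$. It gives

$$Q_{\mathfrak m}(\zeta)=C_j(\zeta)=Q_{\mathfrak m}(\zeta)+Q_{\mathfrak l}(\zeta).$$

Hence $\mathfrak l$ is abelian, and $L=T_j$ is a maximal torus.

Finally let $M$ be Kähler and the action holomorphic. Then $G_j=(K_j)_{\mathbb C}$ acts holomorphically, $F$ is a complex submanifold, and $N_y$ is a complex subspace. So $\mathfrak g_j\cdot y=N_y=\mathfrak m\cdot y$. The isotropy algebra of $y$ in $\mathfrak g_j$ therefore consists of the Cartan subalgebra and exactly one root space from each pair $\pm\alpha$. It is a Borel subalgebra.

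Only finitely many Borel subalgebras contain the given Cartan subalgebra, and $F$ is connected. So the isotropy algebra does not depend on $y$. If $B_j$ is the corresponding Borel subgroup, our diffeomorphism is the holomorphic action map $(G_j/B_j)\times F\to M$. □

LEMMA 3. *If all $\kappa_j>1$, then $\dim K\le\dim M$.*

*Proof.* Let $x$ lie on a principal orbit of $K^{ss}$, and let $\mathfrak h$ be its isotropy algebra. As an $\mathfrak h$-module, $T_xM$ is the sum of $\mathfrak k^{ss}/\mathfrak h$ and a trivial module. For $\xi\in\mathfrak h$, equation (3) gives

$$\sum_j\kappa_jC_j(\xi_j)=Q_{\mathfrak k^{ss}/\mathfrak h}(\xi)\le\sum_jC_j(\xi_j).$$

Hence $\xi=0$, and the principal orbits have dimension $\dim K^{ss}$.

The torus $Z$ acts with finite kernel, so it acts locally freely on a dense open set. There its moment map is a submersion. This moment map is constant on the orbits of $K^{ss}$. Therefore $\dim K^{ss}\le\dim M-\dim Z$. □

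*Proof of Theorem* II. Suppose that some level equals 1, and apply Lemma 2. The factor $F$ has trivial normal bundle, so $p_1(F)=0$. The remaining factors of $K$ act on $F$ with finite kernel, and by (3) their levels are unchanged.

Repeating this, we split off the flag manifold of the product $K_0$ of all simple factors of level 1. The simple factors of the complement $K'$ have levels greater than 1. Lemma 3 gives $\dim K'\le\dim F$. Hence

$$\dim K\le\dim M+\operatorname{rank}K_0=\dim M+b_2(M)-b_2(F).$$

A closed connected symplectic manifold has $b_2>0$ unless it is a point. This proves (2) and the statement about equality. □

## 3. Kähler–Einstein manifolds

*Proof of Theorem* I. The manifold $G/B$ has a homogeneous Kähler–Einstein metric and a decomposition into complex cells. Its total Pontryagin class $\prod_{\alpha>0}(1+\alpha^2)$ is invariant under the Weyl group. It therefore equals 1 by Borel's description of the cohomology ([4]). So a), b) and c) are necessary.

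Conversely, let $X$ be a Fano manifold of complex dimension $n$ satisfying a) and b). By Matsushima's theorem [13], condition c) implies that $\mathrm{Aut}^0(X)$ is reductive. We assume only the latter.

Let $K$ be a maximal compact subgroup of $\mathrm{Aut}^0(X)$. Then $\dim_{\mathbb R}K=h^0(X,T_X)$. Choose a $K$-invariant Kähler form. Since $X$ is simply connected, the action of $K$ is hamiltonian.

The classes $\mathrm{ch}_{2k}(T_X)$ with $k>0$ are polynomials without constant term in the Pontryagin classes. So a) gives

$$\mathrm{ch}(T_X)+\mathrm{ch}(\Omega^1_X)=2n .$$

By Riemann–Roch and $\chi(\mathcal O_X)=1$,

$$\chi(T_X)=2n-\chi(\Omega^1_X).$$

By b), $h^{1,q}=0$ for even $q$. Also $h^{2,0}=0$, since $X$ is Fano. Hence

$$-\chi(\Omega^1_X)=\sum_{q\text{ odd}}h^{1,q}\ \ge\ h^{1,1}=b_2(X).$$

On the other hand $T_X\cong\Omega_X^{n-1}\otimes K_X^{-1}$. The Akizuki–Nakano vanishing theorem gives $H^i(X,T_X)=0$ for $i\ge2$. We conclude that

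$$\dim_{\mathbb R} K=h^0(X,T_X)\ \ge\ \chi(T_X)\ \ge\ 2n+b_2(X).$$

So equality holds in (2). By Theorem II, $X$ is biholomorphic to the flag manifold of $K_{\mathbb C}$. □

## 4. Rational curves and the Toda potential

We use two known theorems.

(B) *Bogomolov's instability theorem* ([3]; [9], Theorem 7.3.3). Let $\mathcal N$ be a torsion-free sheaf of rank $r$ on a smooth complex projective surface, with $c_1(\mathcal N)^2-2r\,\mathrm{ch}_2(\mathcal N)<0$. Then $\mathcal N$ has a subsheaf $\mathcal N'$ of rank $0<r'<r$ such that $c_1(\mathcal N')/r'-c_1(\mathcal N)/r$ has positive square and positive degree on ample classes.

(F) *Characterization of flag manifolds* ([15], Theorem A.1). Let $F$ be a smooth complex projective variety of Picard number $\rho$. Suppose that $F$ has $\rho$ linearly independent extremal rays whose contractions are smooth $\mathbb P^1$-fibrations. Then $F\cong G/B$ for a semi-simple group $G$.

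For stable maps and free rational curves we refer to [6] and [12]. In this section $X$ is as in Theorem III, and $n=\dim X$.

PROPOSITION 1. *Every rational curve with trivial normal bundle in $X$ is an isomorphism onto a fiber of a smooth $\mathbb P^1$-fibration of $X$ over a smooth projective variety.*

*Proof.* We may assume $n\ge2$. Such a map is free of anticanonical degree 2. It is birational onto its image, because a multiple cover of a free curve has degree at least 4. So it is a smooth point, without automorphisms, of the space of unpointed genus 0 stable maps.

Let $\mathcal M$ be the irreducible component containing it. Let $\mathcal M^\circ\subset\mathcal M$ be the open set of rational curves with trivial normal bundle. We shall prove that $\mathcal M^\circ=\mathcal M$.

*Step* 1. Fix $m\in\mathcal M$. Choose a family of stable maps over a smooth projective curve $C$ which passes through $m$ and whose general member lies in $\mathcal M^\circ$. Let $S$ be the minimal resolution of its total space. We have maps

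$$\pi:S\to C,\qquad f:S\to X.$$

The fibers of $\pi$ are reduced nodal trees of smooth rational curves. A component of a fiber which is contracted by $f$ contains at least two nodes. For the original components this follows from stability, and the exceptional curves of the resolution form chains inserted at nodes.

Write $K=K_{S/C}$, let $\Phi$ be the class of a fiber, and let $\delta$ be the total number of nodes in the fibers. The surface $S$ is obtained from a ruled surface by $\delta$ blow-ups. Hence $K^2=-\delta$.

*Step* 2. The kernel of $T_S\to\pi^*T_C$ is $\mathcal O(-K)$. The differential of $f$ maps it to $f^*T_X$. Let $D$ be the divisorial part of the zero scheme of this map. We obtain an exact sequence

$$(4)\qquad 0\to\mathcal O(-K+D)\to f^*T_X\to\mathcal N\to0 .$$

Here $\mathcal N$ is torsion-free of rank $r=n-1$, and it is trivial on the general fiber.

The divisor $D$ is supported on components of fibers which are contracted by $f$. On a component containing $v$ nodes, $K$ has degree $v-2$. So $K\cdot D\ge0$. Also $D^2\le0$, since $D$ is vertical. Therefore

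$$(5)\qquad (-K+D)^2\le-\delta .$$

A class with positive square and positive degree on ample classes has positive degree on $\Phi$, by the Hodge index theorem. But $c_1(\mathcal N)\cdot\Phi=0$, and every subsheaf of $\mathcal N$ has nonpositive degree on the general fiber. So (B) gives

$$2r\,\mathrm{ch}_2(\mathcal N)\le c_1(\mathcal N)^2.$$

The right side is nonpositive, again by the Hodge index theorem. Combining this with (4), (5) and the nefness of $\mathrm{ch}_2(X)$, we find

$$0\le\int_Sf^*\mathrm{ch}_2(X)=\tfrac12(-K+D)^2+\mathrm{ch}_2(\mathcal N)\le-\tfrac{\delta}{2}.$$

Thus $\delta=0$. All fibers are then smooth and none is contracted. So $D=0$, and $\mathrm{ch}_2(\mathcal N)=0$.

*Step* 3. The sheaf $\pi_*\mathcal N$ is locally free of rank $r$. The map $\pi^*\pi_*\mathcal N\to\mathcal N$ is an isomorphism over a dense open subset of $C$, so it is injective. Its cokernel $\mathcal T$ is supported on finitely many fibers.

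Since $R^1\pi_*\mathcal O_S=0$, we have $\pi_*\mathcal T=0$. Hence $H^0(S,\mathcal T)=0$ and $\chi(\mathcal T)\le0$. On the other hand $c_1(\mathcal T)\equiv a\Phi$ with $a\ge0$, and $\mathrm{ch}_2(\mathcal T)=\mathrm{ch}_2(\mathcal N)=0$. Riemann–Roch gives

$$\chi(\mathcal T)=-\tfrac12K_S\cdot a\Phi=a .$$

So $a=0$. Then $\mathcal T$ has finite support and no sections, and therefore $\mathcal T=0$.

By (4), the restriction of $f^*T_X$ to every fiber is now an extension of $\mathcal O^{r}$ by $\mathcal O(2)$. Such an extension splits. Hence $m\in\mathcal M^\circ$.

*Step* 4. We have shown that $\mathcal M$ is a smooth projective variety of dimension $n-1$. Its universal family $\mathcal U\to\mathcal M$ is a smooth $\mathbb P^1$-fibration. The evaluation map $\mathcal U\to X$ is smooth, because all members are free. Since $\dim\mathcal U=n$, it is a connected finite étale cover. As $X$ is simply connected, it is an isomorphism. □

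The fiber of a smooth $\mathbb P^1$-fibration over a projective base spans an extremal ray, and this ray determines the fibration. Let $\pi_1,\dots,\pi_l$ be distinct such fibrations of $X$, with fiber classes $\Gamma_1,\dots,\Gamma_l$.

PROPOSITION 2. *The classes $\Gamma_i$ are linearly independent. There is a smooth morphism $X\to Y$ with fibers $G/B$, where $G$ has rank $l$, such that the $\pi_i$ restrict on each fiber to the projections $G/B\to G/P_{\alpha_i}$.*

*Proof.* Call a subset of $X$ *saturated* if it is a union of fibers of $\pi_i$ for each $i$. For $x\in X$ define

$$Y_0=\{x\},\qquad Y_{k+1}=\pi_{i_k}^{-1}\pi_{i_k}(Y_k),$$

where $i_k$ runs cyclically through $1,\dots,l$. These closed irreducible sets increase, so they stabilize to a saturated subvariety $F=F_x$. It is the equivalence class of $x$ for the relation generated by the fibers. In particular it has no proper nonempty saturated subset.

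Since $\pi_i$ is smooth, the singular locus of $F$ is the preimage of the singular locus of $\pi_i(F)$. So the singular locus is saturated, and $F$ is smooth.

A line bundle on $F$ of degree zero on all $\Gamma_i$ descends along every $\pi_i$. By induction on $k$ it is numerically trivial on each $Y_k$, hence on $F$. Thus the $\Gamma_i$ span $N_1(F)$. Applying (F) to a basis chosen among them, we obtain $F\cong G/B$.

The $\Gamma_i$ span distinct extremal rays of $G/B$, and together they span $N_1(G/B)$. So they are precisely the simple coroots. The Cartan matrix of $G$ is $(-K_{\pi_i}\cdot\Gamma_j)$, which does not depend on $x$. Since this matrix is invertible, the $\Gamma_i$ are independent in $N_1(X)$.

The normal bundle $N$ of $F$ in $X$ is a pullback under each $\pi_i$. Its pullback to any Bott–Samelson variety of $F$ is therefore trivial, by induction on the length of the word. For a reduced word of the longest element of the Weyl group, the Bott–Samelson map onto $F$ is birational. By the projection formula, $N$ is trivial.

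It follows that $H^1(F,N)=0$. So the Hilbert scheme of $X$ is smooth at $[F]$, and the map from its universal family to $X$ is étale along $F$.

Let $F'$ be a nearby member. A fiber of $\pi_i$ in $F$ is free in $F$, so it deforms to a free curve in $F'$. The deformations of this curve cover $F'$. They have class $\Gamma_i$, so they are fibers of $\pi_i$. Hence $F'$ is saturated. Since it is irreducible of dimension $\dim G/B$, it is an equivalence class.

The equivalence classes therefore form a smooth, analytically open subset $Y$ of the Hilbert scheme. The universal family over $Y$ maps to $X$ bijectively and locally biholomorphically, so it is isomorphic to $X$. In particular $Y$ is compact, and it is a connected component of the Hilbert scheme. This gives the morphism $X\to Y$. □

*Proof of Theorem* III. By the independence statement of Proposition 2, $X$ has only finitely many smooth $\mathbb P^1$-fibrations over projective bases. Apply Proposition 2 to all of them. By Proposition 1, their fibers are exactly the rational curves with trivial normal bundle. This proves the main assertion.

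If the $\Gamma_i$ span $N_1(X)$, the pullback of an ample class from $Y$ is numerically trivial. So $Y$ is a point, which proves 1).

For 2), let $X$ be Fano, and consider a one-pointed stable map of anticanonical degree 2 whose marked point goes to a general point of $X$. It has a noncontracted component through that point. This component is free, so it has degree at least 2. Hence there is no other noncontracted component, and by stability the domain is irreducible.

Such a map is a rational curve with trivial normal bundle, and it counts with multiplicity one. Therefore $\langle\mathrm{pt}\rangle_{0,1,\beta}$ equals 1 if $\beta$ is one of the $\Gamma_i$, and 0 otherwise. With $q_i=q^{\Gamma_i}$, this is 2). □

## 5. Examples

1) The blow-up of $\mathbb P^2$ at one point is Fano. It has no odd cohomology, and $p_1=0$ because its signature is zero. So condition c) cannot be omitted from Theorem I. This surface is not spin, so it is not stably parallelizable. Theorem III gives its ruling.

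2) A smooth quartic hypersurface in $\mathbb P^{15}$ is Fano, and $p_1=(16-4^2)h^2=0$, where $h$ is the hyperplane class. It has no odd cohomology, and its automorphism group is finite, hence reductive. So in the reductive form of Theorem I the vanishing of $p_1$ alone is not enough.

3) The Hirzebruch surface $\mathbb F_2$ is diffeomorphic to $\mathbb P^1\times\mathbb P^1$, and its automorphism group has complex dimension 7. So the bound $4+2$ given by (2) does not extend to nonreductive groups. By deformation invariance the potential of $\mathbb F_2$ has two terms, although the surface has only one ruling. Hence the Fano condition is needed in part 2) of Theorem III.

4) On the blow-up of $\mathbb P^2$ at four general points, the five pencils of conics span $N_1$, and their general members have trivial normal bundle. Here $p_1=-9$. So the hypothesis on $\mathrm{ch}_2$ is needed in Theorem III.

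## 6. Stably parallelizable Fano manifolds

A stably parallelizable manifold is spin, and its rational Pontryagin classes vanish. The spin condition rules out the contraction which occurs in Example 1, in every dimension.

PROPOSITION 3. *A spin Fano manifold $X$ with vanishing rational Pontryagin classes has no elementary divisorial contraction.*

*Proof.* Since $\mathrm{Pic}\,X=H^2(X,\mathbb Z)$, we can write $-K_X=2H$ with $H$ an ample divisor. The $\hat A$-class of $X$ is 1, so its Todd class is $e^{H}$. Let $n=\dim X$. By Riemann–Roch and Kodaira vanishing, every nef divisor $D$ satisfies

$$(6)\qquad h^0(X,D-H)=D^n/n!\,.$$

Suppose that an elementary contraction has an exceptional divisor $E$. Let $L$ be the pullback of a sufficiently ample divisor from the target. Then $L$ is nef and $L-E$ is ample.

The divisor $E$ is covered by contracted curves, and $L-H$ has negative degree on them. So every section of $L-H$ vanishes on $E$. By (6), this gives $L^n=(L-E)^n$. But

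$$L^n-(L-E)^n=\sum_{i=0}^{n-1}E\cdot L^i\cdot(L-E)^{n-1-i}\ \ge\ E\cdot(L-E)^{n-1}>0 .$$

This is a contradiction. □

COROLLARY. *Suppose that some stably parallelizable Fano manifold is not a flag manifold $G/B$, and let $X$ be one of least dimension. Then $X$ has Picard number one or admits a small contraction.*

*Proof.* Suppose neither holds. By Proposition 3, every elementary contraction of $X$ is of fiber type, and its base has positive dimension.

A general fiber of such a contraction has trivial normal bundle. So it is a stably parallelizable Fano manifold of smaller dimension, hence a flag manifold. It therefore contains a rational curve whose normal bundle in $X$ is trivial.

Thus every extremal ray of $X$ is spanned by such a curve. These rays span $N_1(X)$, so Theorem III gives $X\cong G/B$. This is a contradiction. □
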